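\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ld}{ld}

\title{Sweeps, collapses and shellings of barycentric subdivisions}
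\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pure simplicial complex satisfies the hereditary removal-collapsibility condition, (HRC), if the complex and all its links can be made collapsible by deleting facets. Magnard, Skotnica and Tancer proved that the second barycentric subdivision of such a complex is vertex decomposable, hence shellable.

We strengthen their shellability theorem in every dimension $d\ge2$. For $d=2$, already the first barycentric subdivision is shellable. For $d\ge3$, where one subdivision does not suffice, we obtain vertex decomposability from a strictly weaker hypothesis. In particular, the converse of their theorem is false, as they suspected. We also prove that the converse becomes true with one subdivision fewer: if the first barycentric subdivision of a complex is shellable, then the complex satisfies (HRC).

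The weaker hypothesis is the existence of an order of the faces which we call a \emph{sweep}. It does not require purity, and it holds for all constructible balls.
\end{abstract}

\section{Introduction}

A collapse simplifies a simplicial complex two faces at a time, while a shelling builds it facet by facet. Every contractible shellable complex is collapsible. A collapsible complex need not be shellable, but it may become shellable when subdivided. We ask what has to be assumed for this, and how many subdivisions are needed.

For a pure $2$-dimensional complex $\K$, Hachimori~\cite{Hac} proved the equivalence of three properties:
\begin{enumerate}[(i)]
\item some subdivision of $\K$ is shellable;
\item the second barycentric subdivision $\sd^2\K$ is shellable;
\item all vertex links are connected, and $\K$ can be made collapsible by deleting triangles.
\end{enumerate}
Magnard, Skotnica and Tancer~\cite{MST} extended the implication (iii)~$\Rightarrow$~(ii) to all dimensions. In order to state their theorem and our improvements, we need a few notions; the remaining ones are in Section~\ref{s:prelim}.

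\paragraph{Collapsibility.}
If a nonempty face $\sigma$ is properly contained in exactly one face $\tau$, then the deletion of the pair $(\sigma,\tau)$ is an \emph{elementary collapse}. A complex is \emph{collapsible} if elementary collapses reduce it to a vertex. Following~\cite{Ben}, a triangulated ball is \emph{endocollapsible} if it collapses to its boundary after the deletion of one facet. A triangulated sphere is \emph{endocollapsible} if it is collapsible after the deletion of one facet.

\paragraph{Shellability.}
We use the definitions of Bj\"orner and Wachs~\cite{BW}, which do not require purity and agree with the classical ones for pure complexes. An order $F_1,\dots,F_n$ of the facets is a \emph{shelling} if, for every $j$, the faces of $F_j$ lying in no earlier facet form an interval $[R_j,F_j]=\{S\colon R_j\subseteq S\subseteq F_j\}$.

A complex $\X$ is \emph{vertex decomposable}~\cite{PB,BW} if it is a simplex (possibly $\{\emptyset\}$), or if it has a shedding vertex $v$ whose deletion $\X-v$ is vertex decomposable. Here we call $v$ a \emph{shedding vertex} if $\lk(v,\X)$ is vertex decomposable and none of its facets is a facet of $\X-v$. Vertex decomposable complexes are shellable.

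\paragraph{Removal-collapsibility condition.}
The \emph{local dimension} $\ld\sigma$ of a face $\sigma\in\K$ is the largest dimension of a facet of $\K$ containing $\sigma$. A \emph{reduction} of $\K$ first deletes some facets and then collapses the rest to a vertex, using only pairs $(\sigma,\tau)$ with $\ld\sigma=\ld\tau$. (Local dimensions are always measured in the original complex.) The complex $\K$ satisfies the \emph{(RC) condition} if it has a reduction or equals $\{\emptyset\}$. It satisfies the \emph{(HRC) condition} if $\lk(\sigma,\K)$ satisfies (RC) for every face $\sigma$, including $\sigma=\emptyset$.

For pure complexes the requirement on local dimensions is void, and these are the conditions introduced in~\cite{MST}. The main theorem of~\cite{MST} says that \emph{if a pure complex $\K$ satisfies (HRC), then $\sd^2\K$ is shellable}. In fact, it is shown there that $\sd^2\K$ is \emph{star decomposable in vertices}, a property which implies vertex decomposability.

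\paragraph{Sweeps.}
Let us read a collapse backwards, adding $\tau$ just before $\sigma$. When $\tau$ arrives, all of its boundary except one facet is present. When $\sigma$ arrives, exactly one face above it is present. Thus each face has a simple past either below it or above it. The following definition keeps only this feature. It puts no restriction on the other side, so a face may come long before its own subfaces.

\begin{definition}[Sweep]\label{d:sweep}
We define \emph{sweeps} and \emph{tame subsets} of a finite poset $P$ by induction on $|P|$. A poset is \emph{sweepable} if it has a sweep. Given a total order $\prec$ on $P$, unrelated to the partial order, call $x\in P$ \emph{regular} if
\[
\{y<x\colon y\prec x\}\text{ is tame in }P_{<x}\qquad\text{or}\qquad
\{y>x\colon y\prec x\}\text{ is tame in }P_{>x}.
\]
The order $\prec$ is a \emph{sweep} if it satisfies the following two conditions.
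\begin{description}
\item[Link condition:] The posets $P_{<x}$ and $P_{>x}$ are sweepable for every $x\in P$.
\item[Order condition:] Every element except the first one is regular, or is preceded by all other elements comparable with it.
\end{description}
A subset of $P$ is \emph{tame} if it is a nonempty initial segment of some sweep, and all its elements except the first one are regular in that sweep. In particular, the empty poset is sweepable and has no tame subset. A simplicial complex is \emph{sweepable} if its poset of nonempty faces is.
\end{definition}

Our main result replaces (HRC) with sweepability.

\begin{theorem}\label{t:main}
\begin{enumerate}[(a)]
\item If $\K$ is sweepable, then $\sd^2\K$ is vertex decomposable. If $\K$ is also pure, then $\sd^2\K$ is star decomposable in vertices.
\item Every complex satisfying (HRC), pure or not, is sweepable. So is every constructible ball.
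\item For every $d\ge3$, there is a sweepable triangulated $d$-sphere which violates (HRC).
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain the theorem of~\cite{MST}, and part (c) shows that the extension is proper even for spheres. It also confirms the suspicion, expressed in~\cite{MST}, that shellability of $\sd^2\K$ does not imply (HRC).

For pure $2$-complexes the hypothesis cannot be weakened, because of Hachimori's equivalence. Here we reduce the number of subdivisions instead.

\begin{theorem}\label{t:two}
A pure $2$-dimensional complex $\K$ satisfies (HRC) if and only if $\sd\K$ is shellable.
\end{theorem}

Thus a pure $2$-complex with any shellable subdivision has a shellable first barycentric subdivision. The complex itself need not be shellable~\cite{Hac}.

For $d\ge3$, one subdivision does not suffice. The $3$-ball $B_{12,38}$ of Benedetti and Lutz~\cite{BL} is collapsible, and its other links are balls and spheres of dimension at most $2$, so it satisfies (HRC). Its barycentric subdivision is not shellable~\cite[proof of Corollary~6.9]{BL}. Iterated cones give such examples in all higher dimensions. The other implication of Theorem~\ref{t:two}, however, holds in full generality.

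\begin{theorem}\label{t:converse}
Let $\K$ be a simplicial complex such that $\sd\K$ is shellable. Then $\K$ satisfies (HRC). If $\K$ is a ball, then it is also endocollapsible.
\end{theorem}

Altogether we obtain the following chain.
\[
\sd\K\text{ shellable}\ \Rightarrow\ \K\text{ satisfies (HRC)}\ \Rightarrow\ \K\text{ sweepable}\ \Rightarrow\ \sd^2\K\text{ vertex decomposable}
\]
For pure $2$-complexes the four properties are equivalent. In every dimension $d\ge3$ the first two implications are strict. We do not know whether the last one can be reversed.

Theorem~\ref{t:converse} also settles the case of two concrete complexes which was left open in~\cite{MST}.

\begin{corollary}\label{c:balls}
The second barycentric subdivisions of the balls $B_{15,66}$ and $B_{17,95}$ from~\cite{BL} are not shellable.
\end{corollary}

\paragraph{Additional motivation and background.}
Adiprasito and Benedetti~\cite{AB17} showed that a complex which is PL homeomorphic to a shellable one becomes shellable after finitely many barycentric subdivisions. The chain above determines their number up to an error of one. If a nonshellable complex first satisfies (HRC) after $k$ subdivisions, then it first becomes shellable after $k+1$ or $k+2$ subdivisions.

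The same authors conjectured that the first barycentric subdivision of every linear triangulation of a convex polytope is shellable~\cite{AB17}. A contractible pure complex satisfying (RC) is collapsible, by the Euler characteristic. Hence, by Theorem~\ref{t:converse}, their conjecture implies Lickorish's conjecture that every linear triangulation of a simplex is collapsible; see~\cite{AB20} for its history.

To our knowledge, it is open whether all constructible balls are collapsible, so the theorem of~\cite{MST} is not known to apply to them. Benedetti~\cite{Ben} proved that they become collapsible after one barycentric subdivision. By Theorem~\ref{t:main}, they become vertex decomposable after two.

Welschinger~\cite{Wels} proved that every discrete Morse function on $\K$ induces a \emph{Morse shelling} of $\sd^2\K$. This needs no assumption on links, but a Morse shelling need not be a shelling. Regular elements in Definition~\ref{d:sweep} are similar in spirit to the weak points of Barmak and Minian~\cite{BM}, and to the steps in Welker's proof~\cite{Welk} that a collapsible complex has a nonevasive barycentric subdivision.

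\paragraph{Proof strategy.}
For Theorem~\ref{t:main}(a) we follow the plan of~\cite{Hac,MST}: we assemble $\sd^2\K$ from the stars of the faces of $\K$, and we use that vertex links in $\sd\K$ are joins. The new ingredient is Lemma~\ref{l:join}. It says that once a suitable part of one factor of a join is present, the vertices of the other factor may be added in an arbitrary order.

For Theorem~\ref{t:main}(c) we exploit that Definition~\ref{d:sweep} treats subfaces and cofaces symmetrically. We braid two copies of the complete graph $K_5$ in the $3$-sphere. Each edge of one copy has a single maximum, and each edge of the other has a single minimum. The height function then yields a sweep. On the other hand, the fundamental group of the complement needs $25$ generators, while (RC) would allow only $20$.

For Theorem~\ref{t:two} we observe that if a collapse disconnects the link of a vertex, then this vertex cuts the remaining complex in two. We shell the two parts separately, passing from one to the other through the collapsed triangle. For Theorem~\ref{t:converse} we record the moment at which a shelling of $\sd\K$ finishes covering a face of $\K$. Apart from the first vertex and some facets, the faces are finished in pairs, and these pairs form a collapse.

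\section{Preliminaries}\label{s:prelim}

All complexes are finite abstract simplicial complexes containing the empty face. We write $V(\X)$ for the vertex set, $|\X|$ for the geometric realization and $\X*\Y$ for the join. The \emph{link} of a face is $\lk(\sigma,\X)=\{\tau\setminus\sigma\colon\sigma\subseteq\tau\in\X\}$, and $\partial\sigma$ is the complex of proper subsets of $\sigma$. We often identify a vertex $v$ with the face $\{v\}$. Homology is reduced and has coefficients in $\mathbb Z_2$. A space is \emph{acyclic} if it is nonempty and its homology vanishes.

The \emph{order complex} $\Delta(P)$ of a poset $P$ consists of the chains of $P$. It satisfies
\begin{equation}\label{e:link}
\lk(x,\Delta(P))=\Delta(P_{<x})*\Delta(P_{>x}).
\end{equation}
Let $P(\K)$ be the poset of nonempty faces of $\K$. Then $\sd\K=\Delta(P(\K))$. For $\sigma\in P(\K)$ we have $P(\K)_{<\sigma}=P(\partial\sigma)$, and $\tau\mapsto\tau\setminus\sigma$ identifies $P(\K)_{>\sigma}$ with $P(\lk(\sigma,\K))$. We call the elements of $P(\K)_{>\sigma}$ the \emph{cofaces} of $\sigma$.

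We use the following standard facts about a shelling with intervals $[R_j,F_j]$; see~\cite{BW}. The first facet has the largest dimension. The $k$th Betti number is the number of $k$-dimensional facets with $R_j=F_j$. The facets containing a face $S$ induce a shelling of its link, with intervals $[R_j\setminus S,F_j\setminus S]$. We also use that a cone over a vertex decomposable complex is vertex decomposable.

Finally, we recall two deformation retractions. If $g\colon|\X|\to\R$ is affine on each simplex, then $\{g\le t\}$ retracts to the subcomplex induced by the vertices of value at most $t$. The complement of an induced subcomplex retracts to the subcomplex induced by the other vertices.

\section{Star orders}

Given a total order on the vertices of a complex, let $E(v)$ be the set of those neighbors of $v$ which precede $v$.

\begin{definition}[Star order]
We proceed by induction on $\dim\L$. A total order on $V(\L)$ is a \emph{star order} if for every vertex $v$,
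\begin{enumerate}[(i)]
\item $E(v)$ is an initial segment of some star order of $\lk(v,\L)$, and
\item $E(v)\ne\emptyset$, unless $v$ is the first vertex or $\lk(v,\L)=\{\emptyset\}$.
\end{enumerate}
In particular, the empty order is a star order of $\{\emptyset\}$. A nonempty set $U\subseteq V(\L)$ is \emph{calm} if it is an initial segment of a star order in which $E(u)$ is calm in $\lk(u,\L)$ for every $u\in U$ except the first vertex.
\end{definition}

\begin{remarks}\label{r:star}
\begin{enumerate}[(i)]
\item For pure $\L$, a star order is exactly the reverse of an order inducing a star decomposition of $\sd\L$ in vertices, as defined in~\cite{MST}. Star orders can also be viewed as recursive atom orderings~\cite{BW} of the face lattice of $\L$.
\item The first vertex of a star order forms a calm set.
\item If $E(v)$ is calm in $\lk(v,\L)$, then $v$ satisfies both conditions of the definition.
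\end{enumerate}
\end{remarks}

The next lemma should be compared with the propositions on merging orders in~\cite[Section~5]{MST}, where both factors have to be traversed in star orders. For us it is essential that the set $W$ below is arbitrary.

\begin{lemma}\label{l:join}
Let $\X$ and $\Y$ be complexes which have star orders.
\begin{enumerate}[(a)]
\item The join $\X*\Y$ has a star order.
\item If $U$ is calm in $\X$ and $W\subseteq V(\Y)$, then $U\cup W$ is calm in $\X*\Y$.
\item Let $U$ be an initial segment of a star order of $\X$, where $U\neq\emptyset$ or $\X=\{\emptyset\}$. Then $U\cup V(\Y)$ is an initial segment of a star order of $\X*\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V(\X)|+|V(\Y)|$. The case $\X=\{\emptyset\}$ is trivial. Otherwise, let $U_0$ be a calm set in $\X$, and fix a star order of $\X$ witnessing this. Order the vertices of $\X*\Y$ as
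\begin{equation}\label{e:merge}
U_0,\quad V(\Y),\quad V(\X)\setminus U_0,
\end{equation}
using the fixed order on $V(\X)$ and any order on $V(\Y)$. We check each vertex.
\begin{enumerate}
\item A vertex $u\in U_0$ has the link $\lk(u,\X)*\Y$, which has a star order by the induction hypothesis~(a). If $u$ is not first, then $E(u)$ is calm in $\lk(u,\X)$. Hence it is calm in the join, by the induction hypothesis~(b).
\item A vertex $y\in V(\Y)$ has the link $\X*\lk(y,\Y)$. The set $E(y)$ consists of $U_0$ and some vertices of $\lk(y,\Y)$, so it is calm by the induction hypothesis~(b).
\item A vertex $x\in V(\X)\setminus U_0$ has the link $\lk(x,\X)*\Y$. The set $E(x)$ consists of $V(\Y)$ and an initial segment of a star order of $\lk(x,\X)$, and this segment is nonempty unless $\lk(x,\X)=\{\emptyset\}$. So condition~(i) holds by the induction hypothesis~(c). Condition~(ii) holds too, as $E(x)$ can be empty only if both factors equal $\{\emptyset\}$.
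\end{enumerate}
Thus~\eqref{e:merge} is a star order, and $U_0$ together with any initial segment of $V(\Y)$ is calm. For~(b), take $U_0=U$ and list $W$ first in $V(\Y)$. For~(a) and~(c), let $U_0$ consist of the first vertex of the given star order of $\X$.
\end{proof}

\section{Sweepability implies vertex decomposability}

For pure complexes the following proposition is proved in~\cite{MST}, and the general case can be deduced from~\cite{BW}. We include a short direct proof.

\begin{proposition}\label{p:vd}
If $\L$ has a star order, then $\sd\L$ is vertex decomposable.
\end{proposition}

\begin{proof}
For $U\subseteq V(\L)$, let $\N_\L(U)$ be the subcomplex of $\sd\L$ induced by the faces of $\L$ that meet $U$. Say that a complex \emph{sheds} to a subcomplex if the latter arises by repeatedly deleting shedding vertices. By induction on $\dim\L$ we prove the proposition together with the following statement: \emph{if $U$ is a nonempty initial segment of a star order, then $\sd\L$ sheds to $\N_\L(U)$, and $\N_\L(U)$ is vertex decomposable.} The case $\L=\{\emptyset\}$ is trivial.

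If $v$ is the first vertex, then $\N_\L(\{v\})$ is a cone over a copy of $\sd\lk(v,\L)$, so it is vertex decomposable by induction. It therefore suffices to show that $\N_\L(U\cup\{v\})$ sheds to $\N_\L(U)$ whenever $U$ is a nonempty initial segment and $v$ is the next vertex. Put $\A=\lk(v,\L)$ and $E=E(v)$. We have to delete the vertices $\{v\}\cup\alpha$ of $\sd\L$ with $\alpha\in\A$ and $\alpha\cap E=\emptyset$.

If $\A=\{\emptyset\}$, we only delete the isolated vertex $\{v\}$, which is a shedding vertex. Otherwise $E\neq\emptyset$. By induction, $\sd\A$ sheds to $\N_\A(E)$, say by deleting $\alpha_1,\dots,\alpha_m$. We delete $\{v\}\cup\alpha_1,\dots,\{v\}\cup\alpha_m$ and finally $\{v\}$.

When $\{v\}\cup\alpha_j$ is deleted, all its neighbors contain $v$, because the subsets of $\alpha_j$ miss $U\cup\{v\}$. Hence its link is the cone with apex $\{v\}$ over a copy of the link of $\alpha_j$ at the corresponding moment of the shedding of $\sd\A$. This cone is vertex decomposable. Each of its facets can be enlarged within the deletion, since the same is true for $\alpha_j$.

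At the end, the link of $\{v\}$ is a copy of $\N_\A(E)$, which is vertex decomposable. The smallest member of any facet of this link contains $v$ and some $u\in E$. So the facet can be enlarged by $\{u\}$, and $\{v\}$ is a shedding vertex too.
\end{proof}

\begin{proposition}\label{p:sweep}
Every sweep of a poset $P$ is a star order of $\Delta(P)$, and every tame subset of $P$ is calm in $\Delta(P)$.
\end{proposition}

\begin{proof}
We use induction on $|P|$. Let $x\in P$. By the link condition and induction, both factors in~\eqref{e:link} have star orders. So does their join, by Lemma~\ref{l:join}(a). This settles the first element, as well as every element preceded by all its neighbors.

If $x$ is regular, then $E(x)$ meets one of the two factors in a tame set, which is calm by induction. By Lemma~\ref{l:join}(b), $E(x)$ is calm in $\lk(x,\Delta(P))$. Both assertions follow.
\end{proof}

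\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By Proposition~\ref{p:sweep}, $\sd\K$ has a star order. Apply Proposition~\ref{p:vd} and Remark~\ref{r:star}(i) to $\L=\sd\K$.
\end{proof}

\section{Sweeps induced by collapses}

It is well known that a collapse can be made to end at any vertex. We need a version which respects local dimensions.

\begin{observation}\label{o:root}
If $\K$ has a reduction and $w$ is a vertex with $\ld w=\dim\K$, then some reduction of $\K$ ends at $w$.
\end{observation}

\begin{proof}
If $\dim\K=0$, delete all other vertices. Otherwise $w$ is not a facet. In a given reduction, postpone all vertex--edge pairs to the end. They then collapse a tree containing $w$ to a vertex $z$. Let $w=w_0,\dots,w_k=z$ be the path in this tree. The vertex $w_i$, $i<k$, is paired with $w_iw_{i+1}$, so $\ld w_i=\ld w_iw_{i+1}\le\ld w_{i+1}$. Hence all faces of the path have local dimension $\dim\K$. Collapsing the tree to $w$ instead of $z$ changes only the pairs on this path.
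\end{proof}

The first of our two orders is the one used in~\cite{MST}, read backwards.

\begin{proposition}\label{p:hrc}
Let $\K$ satisfy (HRC). Consider a reduction which deletes facets $\phi_1,\dots,\phi_t$, collapses $(\sigma_1,\tau_1),\dots,(\sigma_s,\tau_s)$ and ends at $z$. Then
\[
z,\ \tau_s,\sigma_s,\ \dots,\ \tau_1,\sigma_1,\ \phi_1,\dots,\phi_t
\]
is a sweep of $P(\K)$ in which all $\tau_i$ and $\sigma_i$ are regular.
\end{proposition}

\begin{proof}
We use induction on $\dim\K$. Links in $\K$ satisfy (HRC). So do boundaries of simplices: their links are again such boundaries, and deleting a facet leaves a cone. This gives the link condition. Each $\phi_i$ is preceded by all faces comparable with it.

The proper faces of $\tau_i$ that precede it are all those other than $\sigma_i$. They form a tame set in $P(\partial\tau_i)$, by induction applied to a reduction of $\partial\tau_i$ which deletes the single facet $\sigma_i$.

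The only coface of $\sigma_i$ that precedes it is $\tau_i$. It corresponds to a vertex $w$ of $\lk(\sigma_i,\K)$. As $\ld\sigma_i=\ld\tau_i$, the local dimension of $w$ in this link is the dimension of the link. By Observation~\ref{o:root} and induction, the link has a sweep starting with $w$. So $\{w\}$ is tame.
\end{proof}

The second order runs through a collapse forwards. It reflects the duality between endocollapsibility and collapsibility used in~\cite{Ben}.

\begin{proposition}\label{p:endo}
Let $\M$ be a PL ball or a PL sphere of dimension at least $0$, in which the link of every nonmaximal face, including $\emptyset$, is endocollapsible. Then $\M$ is sweepable. More precisely:
\begin{enumerate}[(i)]
\item If $\M$ is a ball, then its interior faces form a tame set.
\item If $\M$ is a sphere and $z$ is a vertex, then $P(\M)\setminus\{z\}$ is tame.
\item If the facet $\phi$ witnesses the endocollapsibility of $\M$, then $\{\phi\}$ is tame.
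\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim\M$. The hypothesis holds for links in $\M$ and for boundaries of simplices (unless they equal $\{\emptyset\}$), which gives the link condition.

Delete $\phi$, and let $(\sigma_1,\tau_1),\dots,(\sigma_s,\tau_s)$ be a collapse of the rest to $\partial\M$ or to a vertex $z$, respectively. For a sphere, any vertex can be obtained as $z$, by Observation~\ref{o:root}. Consider the order
\[
\phi,\ \sigma_1,\tau_1,\ \dots,\ \sigma_s,\tau_s,
\]
followed by the remaining faces in order of nondecreasing dimension.

The link of $\sigma_i$ is a sphere, and $\sigma_i$ is preceded by all its cofaces except $\tau_i$. So $\sigma_i$ is regular by the induction hypothesis~(ii). The only proper face of $\tau_i$ preceding it is $\sigma_i$. So $\tau_i$ is regular by the induction hypothesis~(iii) for $\partial\tau_i$.

If $\M$ is a sphere, only $z$ remains, and it comes last. If $\M$ is a ball and $\rho$ is a nonempty boundary face, then $\lk(\rho,\M)$ is a ball. The cofaces preceding $\rho$ correspond to the interior faces of this ball, so $\rho$ is regular by the induction hypothesis~(i). Thus the order is a sweep, and (i)--(iii) follow.
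\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
The first assertion is Proposition~\ref{p:hrc}. All links of nonmaximal faces in a constructible ball are constructible PL balls or spheres, and such complexes are endocollapsible~\cite[Section~4]{Ben}. Hence Proposition~\ref{p:endo} gives the second assertion.
\end{proof}

Combining the two propositions, we can also sweep suspensions. Let $\Sigma\K$ be the join of $\K$ with two new isolated vertices $a$ and $b$.

\begin{lemma}\label{l:susp}
If $\K$ is sweepable, then so is $\Sigma\K$, and the faces containing $a$ form a tame set.
\end{lemma}

\begin{proof}
We use induction on $\dim\K$. The link of a nonempty face of $\Sigma\K$ is either a link in $\K$ (possibly $\K$ itself), or $\Sigma\lk(\rho,\K)$ with $\rho\in P(\K)$. This gives the link condition.

With $\rho$ ranging over $P(\K)$, we list $a$, then the faces $\rho\cup\{a\}$ by nonincreasing dimension, then the faces $\rho$ by nondecreasing dimension, then the faces $\rho\cup\{b\}$ by nondecreasing dimension, and finally $b$.

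The only proper face preceding $\rho\cup\{a\}$ is $a$, and $\{a\}$ is tame by Proposition~\ref{p:hrc} and Observation~\ref{o:root}. The cofaces preceding $\rho$ correspond to the faces of $\Sigma\lk(\rho,\K)$ containing $a$, which form a tame set by induction. The proper faces preceding $\rho\cup\{b\}$ are all those other than $b$, and they form a tame set by Proposition~\ref{p:endo}(ii). So all faces except the first and the last are regular.
\end{proof}

\section{Proof of the main result}

It remains to prove Theorem~\ref{t:main}(c). We start with two auxiliary lemmas. The first one recognizes sweeps of low-dimensional spheres by homology. Call a set $Q$ of nonempty faces \emph{acyclic} if $\Delta(Q)$ is acyclic.

\begin{lemma}\label{l:acyclic}
Let $\K$ be a triangulated $d$-sphere, $0\le d\le3$, and let $P=P(\K)$.
\begin{enumerate}[(i)]
\item If all nonempty proper initial segments of a total order on $P$ are acyclic, then the order is a sweep, and all elements except the first and the last are regular.
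\item If $d\le2$, then every acyclic subset of $P$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial.

(i) Each of $P_{<x}$ and $P_{>x}$ is empty or the face poset of a sphere of smaller dimension. It is sweepable by the induction hypothesis~(ii), applied to a singleton. Let $x$ be neither first nor last, and let $Q$ be the set of its predecessors. The complex $\Delta(Q\cup\{x\})$ arises from $\Delta(Q)$ by attaching a cone over $\Delta(Q\cap P_{<x})*\Delta(Q\cap P_{>x})$. By the Mayer--Vietoris sequence this join is acyclic. By the K\"unneth formula, so is one of its factors. Hence $x$ is regular by the induction hypothesis~(ii).

(ii) Consider the graph of $\sd\K$, which is $2$-connected. A set $Q$ is acyclic if and only if both $Q$ and $P\setminus Q$ induce nonempty connected subgraphs. This is clear for $d=1$, and it is Alexander duality for $d=2$.

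Let $Q$ be acyclic with $|Q|\ge2$. We claim that some $x\in Q$ has a neighbor outside $Q$ and is not a cut vertex of the graph induced by $Q$. This is obvious if that graph has no cut vertex. Otherwise take an end block of it, with cut vertex $y$. As $y$ does not separate the whole graph, some other vertex $x$ of the block has a neighbor outside $Q$, and the claim follows.

The set $Q\setminus\{x\}$ is again acyclic. Thus we can shrink $Q$ to a singleton through acyclic sets, and likewise $P\setminus Q$. This gives an order as in~(i) with $Q$ as a proper initial segment.
\end{proof}

The second lemma is the obstruction of Lickorish~\cite{Lic}, in the form developed in~\cite{BZ,Ben}. We recall the argument.

\begin{lemma}\label{l:rank}
Let $\M$ be an endocollapsible $3$-ball or $3$-sphere, and let $\G\subseteq\M$ be a graph with $k$ edges. Then the fundamental group of $|\M|\setminus(|\G|\cup|\partial\M|)$ can be generated by $k$ elements.
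\end{lemma}

\begin{proof}
This space deformation retracts to the union of the cells dual to the interior faces outside $\G$. Fix a collapse witnessing endocollapsibility. The triangles paired with tetrahedra form a spanning tree of the dual graph. Each other interior triangle $\tau$ gives a generator, and it is paired with an interior edge $\sigma$. If $\sigma\notin\G$, then the $2$-cell dual to $\sigma$ expresses this generator in terms of the other triangles containing $\sigma$, all of which were deleted earlier. By induction along the collapse, the triangles paired with edges of $\G$ generate the group.
\end{proof}

For lower bounds we count Fox colorings. If a group has $3^r$ homomorphisms to the symmetric group $S_3$, all with the same composition with the sign map, then it needs at least $r$ generators. Indeed, each generator has only three possible images.

We now construct a sweepable $3$-sphere $\K$ violating (RC). This suffices, since its iterated suspensions are sweepable by Lemma~\ref{l:susp} and contain $\K$ as a link.

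\paragraph{The spatial graph.}
Split $\{1,\dots,40\}$ into blocks of consecutive integers: five \emph{large} blocks of size $4$, labeled by the vertices of $K_5$, and ten \emph{small} blocks of size $2$, labeled by its edges. We take a braid in $\R^2\times[-1,1]$ with endpoints $(i,0,\pm1)$, $1\le i\le40$, whose strands are polygonal and strictly monotone in the third coordinate. We require two properties.
\begin{enumerate}[(B1)]
\item For every vertex $v$ and edge $e\ni v$ of $K_5$, one strand joins block $v$ at the bottom to block $e$ at the top, and one strand joins block $e$ at the bottom to block $v$ at the top.
\item The braid is a product of cubes of the standard generators of the braid group.
\end{enumerate}
Property (B1) concerns only the permutation of the braid, and the block sizes allow such a permutation. The cube of a generator induces an adjacent transposition, so every permutation is compatible with (B2).

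Below each bottom block and above each top block, add a point and join it by segments to the endpoints in that block. The resulting graph $\Gamma$ is a subdivision of a graph $\G$ consisting of two disjoint copies of $K_5$. The \emph{lower} copy has its five vertices at the bottom, and the \emph{upper} copy has them at the top. The graph $\G$ has $20$ edges.

\begin{claim}\label{c:25}
The group $\pi_1(S^3\setminus\Gamma)$ needs at least $25$ generators.
\end{claim}

\begin{proof}
We use the Wirtinger presentation. It has a generator for each arc of the diagram and a conjugation relation for each crossing. At each added point, the product of the incident generators, with suitable signs, is trivial. We map all generators to transpositions of $S_3$, so the signs play no role.

Label the bottom endpoints by transpositions so that the product in each block is trivial. There are $3$ such labelings for a small block and $27$ for a large one, hence $3^{10}\cdot27^5=3^{25}$ in total. Propagate the labels upwards. A crossing replaces a pair $(p,q)$ by $(pqp,p)$, and on transpositions of $S_3$ the third iterate of this map is the identity. By (B2), the labels at the top equal those at the bottom, so the relations at the top hold as well. We obtain $3^{25}$ homomorphisms with the same sign.
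\end{proof}

\paragraph{The triangulation.}
We first thicken $\Gamma$. The \emph{body} of the lower vertex with block $\{i,\dots,i+3\}$ is the box $[i-\frac13,i+\frac{10}3]\times[-\frac13,\frac13]\times[-2,-1]$. For a small top block $\{i,i+1\}$, prolong its two strands by segments to the points $(i+\frac12-\varepsilon,0,2)$ and $(i+\frac12+\varepsilon,0,2)$, respectively, and then vertically up to height $3$. The bodies of the upper vertices and the prolongations at the small bottom blocks are the mirror images of these in the plane of height $0$. A \emph{leg} is the Minkowski sum of a prolonged strand and the square $[-\varepsilon,\varepsilon]^2\times\{0\}$.

For a vertex $v$ of $\G$, let $C_v$ be the union of its body and its four legs. For small $\varepsilon>0$, each $C_v$ is a PL ball. If $e=vw$ is an edge of $\G$, then $C_v\cap C_w$ is a vertical rectangle $D_e$ in the boundary of both balls, and the balls do not meet otherwise. Their union $H$ is a regular neighborhood of a graph isotopic to $\Gamma$.

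Let $\Omega$ be a cube containing $H$ in its interior. Choose a linear triangulation $\T$ of $\Omega\setminus\operatorname{int}H$ in which $\partial\Omega$, the sets $C_v\cap\partial H$ and the curves $\partial D_e$ are triangulated by subcomplexes $\T_\infty$, $\T_v$ and $\T_e$. Regard $\infty$ and the vertices of $\G$ as new vertices, and put
\[
\K=\T\ \cup\ (\infty*\T_\infty)\ \cup\bigcup_{v\in V(\G)}(v*\T_v)\ \cup\bigcup_{e\text{ edge of }\G}(e*\T_e).
\]
Let $\L$ arise from $\K$ by a stellar subdivision of every edge $e$ of $\G$ at its midpoint $m_e$. Identify $m_e$ with the center of $D_e$, and $m_e*\T_e$ with $D_e$. Then the link of $v$ in $\L$ is $\partial C_v$, and we identify the star of $v$ with $C_v$ by a PL homeomorphism fixing the boundary. Hence $|\K|=|\L|$ is the union of $\Omega$ and a cone over $\partial\Omega$, which is a $3$-sphere.

\paragraph{Checking that (RC) fails.}
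The graph $\G$ is an induced subcomplex of $\K$. So $|\K|\setminus|\G|$ deformation retracts to $\T\cup(\infty*\T_\infty)$, that is, to $S^3\setminus\operatorname{int}H$. By Claim~\ref{c:25}, its fundamental group needs at least $25$ generators. A reduction of $\K$ would delete exactly one facet, by the Euler characteristic, so $\K$ would be endocollapsible. Lemma~\ref{l:rank} would then give $20$ generators, a contradiction.

\paragraph{Checking sweepability.}
Let $h$ be a linear function on $\R^3$ which is injective on the set formed by the vertices of $\T$ and the points $m_e$. We choose it so close to the third coordinate that it increases upwards along every prolonged strand.

Define a function $g$, affine on the simplices of $\L$ and injective on $V(\L)$, as follows. It agrees with $h$ on $V(\T)$ and at the points $m_e$. For a lower vertex $v$, the value $g(v)$ lies strictly between the two smallest values of $h$ on the vertices of $\partial C_v$. For an upper vertex it lies strictly between the two largest ones. The value $g(\infty)$ exceeds all others. Note that $g=h$ on $\Omega$ outside the interiors of the balls $C_v$.

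\begin{claim}\label{c:levels}
For all but finitely many $t$ between $\min g$ and $\max g$, the set $\{g\le t\}$ is acyclic.
\end{claim}

\begin{proof}
Let $g_0$ be equal to $h$ on $\Omega$ and to $g$ outside $\Omega$. Pushing away from $\infty$ retracts $\{g_0\le t\}$ to the nonempty convex set $\Omega\cap\{h\le t\}$. So $\{g_0\le t\}$ is contractible. We now change $g_0$ to $g$, one ball $C_v$ at a time, starting with the lower vertices.

Let $v$ be a lower vertex. Sliding each leg down along its strand decreases $h$. Hence $C_v\cap\{h\le t\}$ deformation retracts to its intersection with the body, which is convex. The set $C_v\cap\{g\le t\}$ deformation retracts to the subcomplex of the star of $v$ induced by the vertices of value at most $t$. By the choice of $g(v)$, this subcomplex is empty, a single vertex, or a cone with apex $v$. Thus both sets are empty for $t<\min_{C_v}h$, and both are contractible otherwise.

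Shrinking a contractible subpolyhedron to a point preserves the homotopy type. When we shrink the part in $C_v$, the sublevel sets before and after the change have the same quotient. So the change does not affect the homotopy type of the sublevel set.

After treating the five lower vertices, we have a PL function $g_1$ with $\{g_1\le t\}$ contractible. For all but finitely many $t$, the set $\{g_1\ge t\}$ is homotopy equivalent to $\{g_1>t\}$, which is acyclic by Alexander duality. The argument above, turned upside down, shows that the changes in the five upper balls preserve the homotopy types of the superlevel sets. So $\{g\ge t\}$ is acyclic, and a second use of Alexander duality finishes the proof.
\end{proof}

Finally, we realize $\sd\K$ as a subdivision of $\L$, in the manner of the splitting derived subdivisions of~\cite{AB20}. For each nonempty face $\sigma$ of $\K$, choose a point $p_\sigma$ in its relative interior. A face contains at most one edge of $\G$. If $\sigma=e\cup\rho$ with $e$ an edge of $\G$ and $\rho\in\T_e$, we take $p_\sigma$ in the relative interior of the simplex $\{m_e\}\cup\rho$ of $\L$.

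For $e=vw$, a chain of faces cannot contain both a face with $v$ but without $w$, and a face with $w$ but without $v$. Hence the points $p_\sigma$ of any chain lie in a single simplex of $\L$. Consequently, $g$ is affine on the simplices of this realization of $\sd\K$.

Since $g$ is injective on $V(\L)$, we may choose the points so that the values $g(p_\sigma)$ are distinct. Order $P(\K)$ by these values. If $Q$ is a nonempty proper initial segment, then $\Delta(Q)$ is a deformation retract of $\{g\le t\}$ for all $t$ in some open interval. So $Q$ is acyclic by Claim~\ref{c:levels}, and the order is a sweep by Lemma~\ref{l:acyclic}(i). This completes the proof of Theorem~\ref{t:main}. \qed

\section{The first barycentric subdivision}

\paragraph{From shellings to collapses.}
A \emph{flag} of a face $\sigma$ is a maximal chain of nonempty subsets of $\sigma$. The facets of $\sd\K$ are the flags of the facets of $\K$.

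\begin{proof}[Proof of Theorem~\ref{t:converse}]
We may assume $\dim\K\geq1$. Let $F_1,\dots,F_n$ be a shelling of $\sd\K$ with intervals $[R_j,F_j]$. Let $\X_j$ be the union of the first $j$ intervals; in particular, $\X_0$ is the empty family. Call a nonempty face of $\K$ \emph{covered} at time $j$ if all its flags belong to $\X_j$. Nonempty subsets of a covered face are covered.

Fix $j$. Write $F_j=\{\rho_0\subsetneq\dots\subsetneq\rho_m\}$, where $\dim\rho_i=i$, and put $r=|R_j|$.

\begin{claim}\label{c:pairs}
Suppose that some face becomes covered at time $j$. Then the faces which become covered at time $j$ are $\rho_0$ if $r=0$; the pair $\rho_{r-1},\rho_r$ if $1\le r\le m$; and the facet $\rho_m$ if $r=m+1$. Moreover, $R_j=\{\rho_0,\dots,\rho_{r-1}\}$.
\end{claim}

\begin{proof}
Let $\sigma$ become covered at time $j$. Some flag $S$ of $\sigma$ lies in $[R_j,F_j]$. Hence $\sigma=\rho_i$ for some $i$, and $R_j\subseteq S=\{\rho_0,\dots,\rho_i\}$. For $l<i$, the chain $S\setminus\{\rho_l\}$ lies in a second flag of $\sigma$. That flag belongs to $\X_j$ and is not contained in $F_j$, so it belongs to $\X_{j-1}$. Therefore $S\setminus\{\rho_l\}\in\X_{j-1}$, which means that $\rho_l\in R_j$. We conclude that $R_j=\{\rho_0,\dots,\rho_{r-1}\}$ and $i\in\{r-1,r\}$. This settles the cases $r=0$ and $r=m+1$.

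Let $1\le r\le m$. Both $\rho_{r-1}$ and $\rho_r$ have a flag containing $R_j$, so neither is covered at time $j-1$. It remains to show that $\rho_r$ is covered at time $j$. Put $S'=\{\rho_r,\dots,\rho_m\}$. As $S'\notin\X_0$, the facets $F_l\supseteq S'$ with $l\le j$ induce a shelling of $\lk(S',\X_j)$. Its last interval has $R_j\setminus S'=F_j\setminus S'$, so this link has nonzero homology in dimension $r-1$. But the link is a subcomplex of the $(r-1)$-sphere $\sd\partial\rho_r$, and so it is the whole sphere. Hence all flags of $\rho_r$ belong to $\X_j$.
\end{proof}

The case $r=0$ occurs only for $j=1$. Reading the claim backwards in time, we reduce $\K$ to a vertex by elementary collapses $(\rho_{r-1},\rho_r)$ and by deletions of facets of $\K$. The deletions can be performed first.

For a pair $(\rho_{r-1},\rho_r)$, the facet $F_j$ is the first one containing the flag $R_j$ of $\rho_{r-1}$. It starts the induced shelling of the link of $R_j$, so it has the largest dimension among the facets containing $R_j$. Thus $\ld\rho_{r-1}=m=\ld\rho_r$, and $\K$ satisfies (RC). For a nonempty face $\sigma$, the complex $\sd\lk(\sigma,\K)$ is isomorphic to the link in $\sd\K$ of a flag of $\sigma$, so it is shellable too. Hence $\K$ satisfies (HRC).

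Now let $\K$ be a ball. We use the well-known reversal of a shelling; compare~\cite{AB17}. A face $S\subseteq F_j$ contains $F_j\setminus R_j$ if and only if $R_j\setminus S=F_j\setminus S$, that is, if and only if $F_j$ creates homology in the induced shelling of the link of $S$. The link of a boundary face is acyclic. The link of an interior face is a pseudomanifold with the homology of a sphere, and its proper subcomplexes have no homology in the top dimension. So $S\supseteq F_j\setminus R_j$ holds exactly when $S$ is interior and $F_j$ is the last facet containing $S$.

Consequently, if we start with $\sd\partial\K$ and add $F_n,\dots,F_1$ in this order, then the new faces at each step form an interval $[F_j\setminus R_j,F_j]$. The proof of Claim~\ref{c:pairs} applies to this sequence without change, with $\X_0=\sd\partial\K$. Indeed, the chain $S'$ contains a facet of $\K$, so it is still not in $\X_0$. The case $r=0$ no longer occurs. Therefore $\K$ collapses to $\partial\K$ after the deletion of some facets, and by the Euler characteristic exactly one facet is deleted.
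\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:balls}]
Let $\B$ be one of the two balls. By~\cite{BL}, it has a spanning edge knotted as a sum of $k$ trefoils, where $k\in\{2,3\}$. The fundamental group of the complement of this edge in the interior of $\B$ is the group of this knot. The knot has $3^{k+1}$ Fox colorings, so its group needs at least $3$ generators. In $\sd\B$ the spanning edge consists of two edges. By Lemma~\ref{l:rank}, $\sd\B$ is not endocollapsible. By Theorem~\ref{t:converse}, $\sd^2\B$ is not shellable.
\end{proof}

\paragraph{From collapses to shellings in dimension two.}
An order of the triangles of a pure $2$-complex is a shelling if and only if each triangle after the first meets the union of its predecessors in a nonempty union of edges. We say that a shelling \emph{starts at} an edge $f$ if its first triangle contains $f$. We will use the following gluing rule. If two pure $2$-complexes intersect exactly in an edge $f$ and its endpoints, then a shelling of the first, followed by a shelling of the second which starts at $f$, is a shelling of their union.

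A \emph{half-edge} of $\K$ is an edge $\{v,e\}$ of $\sd\K$, where $v$ is a vertex of an edge $e$ of $\K$. Call a complex \emph{admissible} if it is collapsible, has dimension $1$ or $2$, and has connected vertex links. If $uv$ is a facet of an admissible complex, then $u$ and $v$ have no other neighbors. So an admissible complex is a single edge, or it is pure of dimension $2$.

\begin{proposition}\label{p:two}
Let $\K$ be an admissible $2$-complex and let $f$ be a half-edge of $\K$. Then $\sd\K$ has a shelling which starts at $f$.
\end{proposition}

\begin{proof}
We use induction on the number of triangles. As $\K$ is pure, a collapse of $\K$ begins with a triangle $\tau=abc$ and an edge, say $bc$. Let $\K'$ be the remaining collapsible complex. The links of $b$ and $c$ have lost a leaf, so they stay connected. The link of $a$ has lost the edge $bc$, and the other vertex links are unchanged. We distinguish two cases.

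\emph{Case 1: $\lk(a,\K')$ is connected.} Then $\K'$ is an admissible $2$-complex, and we put $\A=\K'$.

\emph{Case 2: $\lk(a,\K')$ has two components, one containing $b$ and the other containing $c$.} Both $\K'$ and the star of $a$ are contractible. By the Mayer--Vietoris sequence, the inclusion of $\lk(a,\K')$ into $\K'-a$ induces a bijection on components. Hence $\K'=\A\cup\B$, where $\A$ and $\B$ share only the vertex $a$, with $ab\in\A$ and $ac\in\B$. Both have connected vertex links. A collapse of $\K'$ to $a$ restricts to collapses of $\A$ and $\B$. So $\A$ and $\B$ are admissible.

In both cases, exchanging $b$ and $c$ if necessary, we may assume that $f\in\sd\A$ or $f=\{b,bc\}$. The triangles subdividing $\tau$ are, in cyclic order,
\begin{align*}
T_1&=\{b,bc,\tau\},& T_2&=\{b,ab,\tau\},& T_3&=\{a,ab,\tau\},\\
T_4&=\{a,ac,\tau\},& T_5&=\{c,ac,\tau\},& T_6&=\{c,bc,\tau\}.
\end{align*}
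We first shell the union of $\sd\A$, $T_1$, $T_2$ and $T_3$, starting at $f$.
\begin{itemize}
\item If $\A$ is the edge $ab$, this union is a fan of three triangles. It can be shelled starting with any of them.
\item If $\dim\A=2$ and $f\in\sd\A$, we shell $\sd\A$ starting at $f$, by induction. Then we add $T_2$, $T_1$ and $T_3$, which are attached along one, one and two edges, respectively.
\item If $\dim\A=2$ and $f=\{b,bc\}$, we begin with $T_1$ and $T_2$. Their union meets $\sd\A$ exactly in the half-edge $\{b,ab\}$. By induction and the gluing rule, we can continue with $\sd\A$. Then we add $T_3$ along two edges.
\end{itemize}
In Case~1, we finish with $T_4$, $T_5$ and $T_6$, each attached along two edges.

In Case~2, we add $T_4$ along the edge $\{a,\tau\}$; its vertex $ac$ is new. The complex built so far meets $\sd\B$ exactly in the half-edge $\{a,ac\}$. If $\dim\B=2$, we continue with $\sd\B$, by induction and the gluing rule, and add $T_5$ along two edges. If $\B$ is the edge $ac$, we add $T_5$ along $\{ac,\tau\}$; its vertex $c$ is new. Finally, we add $T_6$ along $\{c,\tau\}$ and $\{bc,\tau\}$.
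\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
One implication is a special case of Theorem~\ref{t:converse}. For the other, let $\K$ satisfy (HRC). Its vertex links are connected, and deleting some triangles $\phi_1,\dots,\phi_t$ leaves a collapsible complex $\K_0$.

We check that $\K_0$ is admissible. As $\K_0$ is acyclic, each $\phi_i$ lies in a $2$-cycle over $\mathbb Z_2$ whose other triangles belong to $\K_0$. For a vertex $v$ of $\phi_i$, the link of $v$ in this $2$-cycle is a $1$-cycle containing the edge $\phi_i\setminus\{v\}$. Hence the endpoints of this edge are joined by a path in $\lk(v,\K_0)$. So the deletions disconnect no vertex link. Also, $\K_0$ contains all edges of $\K$, so it is not a single edge.

By Proposition~\ref{p:two}, $\sd\K_0$ is shellable. For each $i$, append the six triangles subdividing $\phi_i$ in cyclic order. The first is attached along one edge, the next four along two edges each, and the last along three. This is a shelling of $\sd\K$.
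\end{proof}

\end{document}
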